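# Tangents to Sobolev images: endpoint hypotheses and rates of flattening

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badger, Krandel and Vellis proved that the image of the $n$-ball under a continuous $W^{1,p}$ map, $p>n$, has a unique flat tangent almost everywhere. We weaken the hypothesis and strengthen the conclusion. Our hypothesis covers gradients in the Lorentz space $L^{n,1}$, which is optimal among rearrangement-invariant spaces, and pseudomonotone $W^{1,n}$ maps. Our conclusion includes a Dini estimate for the flatness of the image. For Euclidean targets we determine exactly which Dini estimates hold, in every dimension. For arbitrary metric targets we obtain every power greater than $2n-1$.

## 1. Introduction

Let $\mathbb B$ be the closed unit ball of $\mathbb R^n$. A closed set $E\subset\mathbb R^d$ has a *tangent plane* at $x\in E$ if $r^{-1}(E-x)$ converges in the Attouch–Wets sense, as $r\to0$, to an $n$-dimensional subspace. A metric space $E$ has a *normed tangent* at $x$ if $(E,r^{-1}d,x)$ converges in the pointed Gromov–Hausdorff sense to $(\mathbb R^n,N,0)$ for some norm $N$. In contrast with approximate tangents, no part of $E$ is discarded.

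For $E\subset\mathbb R^d$ put
$$\theta_E(x,r)=\frac1r\inf_P\max\Big\{\sup_{y\in E\cap B(x,r)}\operatorname{dist}(y,P),\ \sup_{y\in P\cap B(x,r)}\operatorname{dist}(y,E)\Big\},$$
where $P$ ranges over $n$-planes through $x$. Keeping only the first supremum gives Jones's number $\beta_E(x,r)\le\theta_E(x,r)$.

For a metric space $E$ and a norm $N$ on $\mathbb R^n$, let $\xi_E(x,r;N)$ be the infimum of those $\varepsilon$ for which some correspondence between $B_E(x,r)$ and $B_N(0,r)$ pairs $x$ with $0$ and distorts distances by at most $\varepsilon r$. Put $\xi_E(x,r)=\inf_N\xi_E(x,r;N)\le 2$. If $\xi_E(x,r;N)\to0$ for a fixed $N$, then $E$ has a normed tangent at $x$.

### Previous results

Badger, Krandel and Vellis [BKV, Theorems 1.1 and 1.2] proved the following, extending a result of Shaw and Vellis for curves. If $p>n$ and $f\in N^{1,p}(\mathbb B,X)$ is continuous, then $f(\mathbb B)$ has finite $\mathcal H^n$ measure and a normed tangent almost everywhere. If $X=\mathbb R^d$, it has a tangent plane almost everywhere. Their proof goes through finiteness of the packing content and gives no rate. They also give a counterexample in $W^{1,n}$. To my knowledge these are the best previous results on true tangents of Sobolev images.

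Rates are known in related settings.

- Bishop and Jones [BJ] proved that $\int_0^1\beta^2\,dr/r<\infty$ at almost every tangent point of a Jordan curve.
- In higher dimensions, square summability of $\beta$ fails for Lipschitz graphs [Fa]. It holds for averaged variants of $\beta$, by Dorronsoro [Do] for graphs, and by Villa [Vi] and Hyde and Villa [HV] at tangent points of general sets.
- For doubling metric curves of finite length, David and Schul [DS, Corollary B] proved a global sum estimate for Gromov–Hausdorff flatness with any exponent $s>2$.
- Azzam and Schul [AS] proved a quantitative metric differentiation theorem with an unspecified constant. Li's coarse differentiation along lines [Li] has polynomial dependence with an unspecified exponent.

### New results

For a continuous map $f$ from $\mathbb B$ to a metric space $X$, put
$$f^\#(z)=\sup_{w\in\mathbb B\setminus\{z\}}\frac{d(f(z),f(w))}{|z-w|}.$$
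Our hypothesis is
$$\liminf_{\lambda\to\infty}\ \lambda^n\,|\{f^\#>\lambda\}|=0.\tag{H}$$

Call $g$ a *gradient bound* for $f$ if, for every $y\in X$, the function $d(y,f(\cdot))$ is in $W^{1,1}$ and its gradient has length at most $g$ almost everywhere. A $p$-weak upper gradient in $L^p$ is a gradient bound [HKST, Chapter 7]. Recall that $g\in L^{n,1}$ means $\int_0^\infty|\{g>t\}|^{1/n}dt<\infty$. On $\mathbb B$ this space contains every $L^p$ with $p>n$.

Call a nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ *admissible* if, as $\tau\to0$,
$$\int_0^\tau\frac{\Phi(t)}{t^{n+1}}\,dt=O(\kappa_n(\tau)),\qquad 
\kappa_n(\tau)=\begin{cases}\tau,&n=1,\\ 1/\log(1/\tau),&n=2,\\ 1,&n\ge3.\end{cases}$$
Admissibility is unchanged when $\Phi$ is replaced by $\Phi(c\,\cdot)$, $c>0$. For $n=1$ it means $\Phi(t)=O(t^2)$. A function equal to $t^n\log^{-b}(1/t)$ near $0$ is admissible exactly when $b\ge2$ if $n=2$, and exactly when $b>1$ if $n\geq3$.

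**Theorem 1.** *Let $f:\mathbb B\to X$ be continuous and satisfy* (H). *Then $E=f(\mathbb B)$ is $n$-rectifiable, and:*

(a) *At $\mathcal H^n$-a.e. $x\in E$ there is a normed tangent, and*
$$\int_0^1\xi_E(x,r)^s\,\frac{dr}r<\infty\qquad\text{for every }s>2n-1.$$

(b) *If $X=\mathbb R^d$ and $\Phi$ is admissible, then at $\mathcal H^n$-a.e. $x\in E$ there is a tangent plane, and*
$$\int_0^1\Phi(\theta_E(x,r))\,\frac{dr}r<\infty.\tag{1.1}$$

*Moreover,* (H) *holds and $\mathcal H^n(E)<\infty$ for a continuous $f$ in each of the following cases.*

(i) *$f$ has a gradient bound in $L^{n,1}$.*

(ii) *$n\ge2$, and $f$ extends continuously to a neighbourhood of $\mathbb B$ on which it has a gradient bound in $L^n$ and is pseudomonotone: $\operatorname{diam}f(B)\le C\operatorname{diam}f(\partial B)$ for all balls $B$.*

(iii) *$f$ is $n$-absolutely continuous, as defined in Section 2.*

Case (i) contains both main theorems of [BKV], and case (ii) lies at the critical exponent $p=n$. Condition (H) itself does not force finite measure, let alone finite packing content. For example, the graph map of $\sin(\log|t|)/\log(e/|t|)$ has infinite length, but satisfies $f^\#(t)\le C/(|t|\log(e/|t|))$.

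The rate in (b) is exact, and it holds at the tangent points of arbitrary closed sets.

**Theorem 2.** *For a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$ the following are equivalent.*

1. *$\Phi$ is admissible.*
2. *For every $d$ and every closed $E\subset\mathbb R^d$,* (1.1) *holds at $\mathcal H^n$-a.e. point where $E$ has a tangent plane.*
3. *For the graph $E$ of every Lipschitz function $\mathbb B\to\mathbb R$, we have $\int_0^1\Phi(\beta_E(x,r))\,dr/r<\infty$ at $\mathcal H^n$-a.e. $x\in E$.*

The new content of Theorem 2 is the exact criterion for $n\ge2$. I claim no novelty for the sufficiency of $t^2$ when $n=1$, or of $t^s$ with $s>\max(n,2)$, which is within reach of the averaged estimates cited above.

**Theorem 3.**

(a) *Let $Y$ be a rearrangement-invariant Banach function space on $\mathbb B$ not contained in $L^{n,1}$. There is a continuous $u\in W^{1,1}(\mathbb B)$ with $|\nabla u|\in Y$ whose graph has neither a tangent plane nor a normed tangent at any point over the open ball.*

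(b) *There is a continuous $f:\mathbb B\to\mathbb R^{2n}$ with $\sup_\lambda\lambda^n|\{f^\#>\lambda\}|<\infty$ whose image has no tangent plane on a set of positive $\mathcal H^n$ measure.*

(c) *There is a Lipschitz graph $E\subset\mathbb R^{n+1}$ with $\int_0^1\xi_E(x,r)^n\,dr/r=\infty$ on a set of positive $\mathcal H^n$ measure.*

Thus the exponent in Theorem 1(a) is sharp for $n=1$. For $n\ge2$ the critical exponent for general metric targets lies in $[n,2n-1]$, and I do not determine it.

The metric rate rests on an explicit form of the Azzam–Schul theorem. Let $\rho$ be a pseudometric on $\mathbb R^n$ with $\rho(z,w)\le|z-w|$. For a cube $Q$ of side $\ell(Q)$ put
$$\operatorname{md}(Q)=\frac1{\ell(Q)}\inf_N\sup_{z,w\in Q}|\rho(z,w)-N(z-w)|,$$
where $N$ ranges over seminorms with $N\le|\cdot|$. Write $\mathcal D(Q_0)$ for the dyadic subcubes of $Q_0$.

**Theorem 4.** *For $n\geq2$, every cube $Q_0$ and $0<\varepsilon<1/2$,*
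$$\sum_{Q\in\mathcal D(Q_0),\ \operatorname{md}(Q)>\varepsilon}|Q|\le C_n\,\varepsilon^{1-2n}\log^3(1/\varepsilon)\,|Q_0|.$$

### Tools

Balls are closed. Besides standard covering, extension and Sobolev theorems, we use three facts.

**(T1)** [Ki, Theorem 2, Lemma 4, Theorem 7]. Let $\gamma:\mathbb R^n\to\ell^\infty$ be Lipschitz. For a.e. $a$ there is a seminorm $N_a$ with
$$\|\gamma(z)-\gamma(w)\|-N_a(z-w)=o(|z-a|+|w-a|).$$
Moreover, there are countably many Borel sets on each of which $\gamma$ is bi-Lipschitz, such that the complement of their union has $\mathcal H^n$-null image.

**(T2)** [Do]. Let $u:\mathbb R^n\to\mathbb R$ be 1-Lipschitz, and let $A_Q$ be its best affine approximation in $L^2(Q)$. Then
$$\sum_{Q\in\mathcal D(Q_0)}\ell(Q)^{-2}\int_Q|u-A_Q|^2\le C_n|Q_0|.$$

**(T3)** By the one-third trick, there are finitely many dyadic lattices such that every ball $B(a,r)$ lies in a cube $Q(a,r)$ of one of them, with side at most $Cr$. Suppose $c(Q)\ge0$ and $\sum_{Q\in\mathcal D(Q_0)}c(Q)|Q|<\infty$ for every cube $Q_0$. Then $\int_0^Rc(Q(a,r))\,dr/r<\infty$ for every $R$ and a.e. $a$. Indeed, the integral is at most $C\sum_{Q\ni a,\ \ell(Q)\le CR}c(Q)$, which is locally integrable in $a$.

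## 2. Maps satisfying (H)

Following Malý [Ma] (for $\sigma=1$) and Hencl [He], call a continuous $f$ *$n$-absolutely continuous* if there is $\sigma\ge1$ with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that
$$\sum_i\big(\operatorname{diam}f(\mathbb B\cap B(z_i,r_i))\big)^n\le\varepsilon\tag{2.1}$$
whenever $z_i\in\mathbb B$, the balls $B(z_i,\sigma r_i)$ are disjoint, and $\sum r_i^n\le\delta$.

We now prove the last part of Theorem 1. The first two implications are known in substance [KKM, MM].

**(i) implies (iii).** Let $U=\mathbb B\cap B(z,r)$ with $z\in\mathbb B$ and $r\le 1$. This set is convex, and $|U|\ge cr^n$. Apply the potential estimate [GT, Lemma 7.16] to the functions $d(y,f(\cdot))$, and then use $\int_A|w-w'|^{1-n}dw'\le C|A|^{1/n}$. We get
$$\operatorname{diam}f(U)\le C\sup_{w}\int_U\frac{g(w')\,dw'}{|w-w'|^{n-1}}\le C\int_0^\infty|U\cap\{g>t\}|^{1/n}dt.$$
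For disjoint sets $U_i$ of this form, Minkowski's inequality gives
$$\Big(\sum_i(\operatorname{diam}f(U_i))^n\Big)^{1/n}\le C\int_0^\infty\min\Big\{\sum_i|U_i|,\ |\{g>t\}|\Big\}^{1/n}dt.$$
By dominated convergence, this tends to $0$ with $\sum|U_i|$.

**(ii) implies (iii).** Apply Morrey's inequality on spheres to $d(y,f(\cdot))$, for $y$ in a countable dense subset of the image. For a.e. small $t$ this gives
$$(\operatorname{diam}f(\partial B(z,t)))^n\le Ct\int_{\partial B(z,t)}g^n.$$
Integrating over $r<t<2r$ and using pseudomonotonicity, we get $(\operatorname{diam}f(B(z,r)))^n\le C\int_{B(z,2r)}g^n$. This gives (2.1) with $\sigma=2$.

**(iii) implies (H).** Fix $\varepsilon$ and the corresponding $\delta$. If $f^\#(z)>\lambda$, there is $r>0$ with
$$\lambda r<\operatorname{diam}f(\mathbb B\cap B(z,r))\le\operatorname{diam}E.$$
Choose such balls so that the $B(z_i,\sigma r_i)$ are disjoint and the $B(z_i,5\sigma r_i)$ cover $\{f^\#>\lambda\}$.

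For large $\lambda$ we have $r_i^n\le\delta/2$ and $\lambda^n\delta/2>\varepsilon$. By (2.1), no partial sum of $\sum r_i^n$ lies in $[\delta/2,\delta]$. Hence $\sum r_i^n\le\delta$, and (2.1) gives
$$\lambda^n|\{f^\#>\lambda\}|\le C\sigma^n\lambda^n\sum r_i^n\le C\sigma^n\varepsilon.$$

**(iii) implies finite measure.** Cover $\mathbb B$ by the balls of radius $r$ centred on a maximal $r$-separated set. For small $r$, these split into a number of families, bounded independently of $r$, to each of which (2.1) applies with $\varepsilon=1$. Letting $r\to0$ gives $\mathcal H^n(E)<\infty$. ∎

## 3. Filling the image by bi-Lipschitz pieces

A *piece* of $E$ is a compact subset that is bi-Lipschitz equivalent to a subset of $\mathbb R^n$. A set $K\subset E$ *fills $E$ at* $x\in K$ if
$$\operatorname{dist}(y,K)=o(d(y,x))\quad\text{as }y\to x,\ y\in E.$$
If $K$ fills $A$ at $x$ and $A$ fills $E$ at $x$, then $K$ fills $E$ at $x$.

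**Lemma 3.1.** *Suppose $E\setminus K$ is covered by countably many balls $B_i=B(y_i,r_i)$ with $\operatorname{dist}(y_i,K)\le2r_i$ and $\sum r_i^n<\infty$. Then $K$ fills $E$ at $\mathcal H^n$-a.e. point of $K\setminus\bigcup B_i$.*

*Proof.* For each integer $M\geq2$, the set of points lying in infinitely many balls $B(y_i,Mr_i)$ is $\mathcal H^n$-null. Let $x\in K\setminus\bigcup B_i$ avoid all these sets, and fix $M$.

Only finitely many $i$ satisfy $d(x,y_i)\le Mr_i$, and the corresponding $B_i$ are at positive distance from $x$. So every $y\in E\setminus K$ close to $x$ lies in some $B_i$ with $d(x,y_i)>Mr_i$. Then $\operatorname{dist}(y,K)\le3r_i\le3d(x,y)/(M-1)$. ∎

**Proposition 3.2.** *Under* (H), *there are countably many pieces of $E=f(\mathbb B)$ such that $\mathcal H^n$-a.e. $x\in E$ lies in one that fills $E$ at $x$. In particular, $E$ is $n$-rectifiable.*

*Proof.* **Step 1: reduction to Lipschitz images.** We use the classical Lipschitz truncation. Take $\lambda$ such that the compact set $F=\{f^\#\le\lambda\}$ is nonempty, and put $A_\lambda=f(F)$.

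By the $5r$-covering lemma there are points $z_i\in\mathbb B\setminus F$, with $\delta_i=\operatorname{dist}(z_i,F)$, such that the balls $B(z_i,\delta_i/5)$ are disjoint and the balls $B(z_i,\delta_i)$ cover $\mathbb B\setminus F$. Hence $\sum\delta_i^n\le C|\mathbb B\setminus F|$.

Let $a_i\in F$ be nearest to $z_i$. Since $f^\#(a_i)\le\lambda$,
$$E\setminus A_\lambda\subset U_\lambda:=\bigcup_iB(f(a_i),2\lambda\delta_i),\qquad\sum_i(2\lambda\delta_i)^n\le C\lambda^n|\{f^\#>\lambda\}|.$$
By Lemma 3.1, $A_\lambda$ fills $E$ at a.e. point of $E\setminus U_\lambda$. By (H), there is a sequence $\lambda_j$ for which $\bigcap_jU_{\lambda_j}$ is $\mathcal H^n$-null.

**Step 2: Lipschitz images.** Fix $A=A_\lambda$. Embed $A$ in $\ell^\infty$ and extend $f|_F$ to a Lipschitz map on $\mathbb R^n$. By (T1) and inner regularity, countably many pieces $K\subset A$ cover almost all of $A$. It remains to show that each such $K$ fills $A$ at a.e. point of $K$.

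Choose $y_i\in A\setminus K$, with $d_i=\operatorname{dist}(y_i,K)$, so that the balls $B(y_i,d_i/10)$ are disjoint and the balls $B(y_i,d_i/2)$ cover $A\setminus K$. Then $d(y_i,y_j)>(d_i+d_j)/20$ for $i\ne j$.

Write $y_i=f(w_i)$ with $w_i\in F$. The Euclidean balls $B(w_i,d_i/(20\lambda))$ are disjoint and lie in a bounded set, so $\sum d_i^n<\infty$. The balls $B(y_i,d_i/2)$ miss $K$, and Lemma 3.1 finishes the proof. ∎

## 4. Proof of Theorem 4

Let $\mathcal F$ be the set of functions $u:\mathbb R^n\to\mathbb R$ with $|u(z)-u(w)|\le\rho(z,w)$ for all $z,w$. They are all 1-Lipschitz. For $n=1$ we shall prove the bound of Theorem 4 with $\operatorname{md}$ replaced by
$$\operatorname{md}'(Q)=\frac1{\ell(Q)}\inf_{u\in\mathcal F}\ \sup_{z\le w\text{ in }Q}\big[\rho(z,w)-(u(w)-u(z))\big].$$

Assume $|Q_0|=1$. It suffices to estimate the cubes with $\operatorname{md}(Q)>C\varepsilon$, where $\varepsilon=2^{-m}$ and $m$ is large. Put $J=2m$.

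**Step 1: a submartingale of seminorms.** Define
$$N_Q(v)=\sup_{u\in\mathcal F}\frac1{|Q|}\int_Q\nabla u\cdot v.$$
This is a seminorm with $N_Q\le|\cdot|$. The supremum is attained by the Arzelà–Ascoli theorem, since the integral is continuous under uniform convergence in $\mathcal F$.

Write $N_k(z,v)=N_Q(v)$ when $z$ lies in the cube $Q$ of generation $k$. A supremum of averages is at most the average of the suprema, so $N_k(\cdot,v)$ is a submartingale. For $Q$ of generation $k$ and $|e|\le1$, put
$$\Delta_Q(e)=\frac1{|Q|}\int_Q(N_{k+J}-N_k)(\cdot,e)\ge0,\qquad V_Q(e)=\Big(\frac1{|Q|}\int_Q(N_{k+J}-N_k)^2(\cdot,e)\Big)^{1/2}.$$
Telescoping gives
$$\sum_Q\Delta_Q(e)|Q|\le J.\tag{4.1}$$

Now let $X_k=N_k(\cdot,e)-N_k(\cdot,e')$ and $\eta=|e-e'|\le2$, so that $|X_k|\le\eta$. We have
$$\int(X_{k+J}-X_k)^2=\int X_{k+J}^2-\int X_k^2-2\int X_k(X_{k+J}-X_k).$$
The last term has absolute value at most $2\eta\sum(\Delta_Q(e)+\Delta_Q(e'))|Q|$, the sum being over generation $k$. By (4.1), the sum over $k$ of the left side is therefore at most $J\eta^2+4J\eta$. The triangle inequality in $L^2(Q)$ now gives
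$$\sum_Q|V_Q(e)-V_Q(e')|^2|Q|\le6J|e-e'|.\tag{4.2}$$

**Step 2: an estimate on one cube.** Rescale so that $Q$ is a unit cube of generation $0$. Let $e$ be a unit vector, and let $a$ and $b=a+te$, $t\ge0$, be points of $Q$ at distance at least $\varepsilon$ from $\partial Q$. Let $\varphi\geq 0$ be a standard mollifier supported in $B(0,\varepsilon)$, and put
$$w_0(z)=\int_0^t\varphi(z-a-se)\,ds.$$
Then $w_0$ is supported in $Q$, and
$$\int w_0=t,\qquad0\le w_0\le\Lambda:=C\varepsilon^{1-n},\qquad\|\nabla w_0\|_1\le C/\varepsilon.$$

Let $w$ be obtained by averaging $w_0$ over the dyadic cubes of side $2^{-J}=\varepsilon^2$. Poincaré's inequality gives $\|w-w_0\|_1\le C\varepsilon$. Since $\int w_0\,\partial_eu=\int\varphi(y)(u(b+y)-u(a+y))\,dy$, we obtain
$$\int w\,\partial_eu=u(b)-u(a)+O(\varepsilon)\qquad(u\in\mathcal F).\tag{4.3}$$

Put $I=\int wN_J(\cdot,e)$. Both $w$ and $\Lambda-w$ are nonnegative and constant on cubes of generation $J$. The definition of $N_J$ therefore gives, for all $u\in\mathcal F$,
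$$\int_Q w\,\partial_eu\le I,\qquad\int_Q(\Lambda-w)\,\partial_eu\le\Lambda\big(N_Q(e)+\Delta_Q(e)\big)-I.$$
Apply the first inequality to $u=\rho(a,\cdot)$. Apply the second to a function $u_e$ attaining $N_Q(e)$, which gives $\int w\,\partial_eu_e\ge I-\Lambda\Delta_Q(e)$. By (4.3),
$$I-\Lambda\Delta_Q(e)-C\varepsilon\le u_e(b)-u_e(a)\le\rho(a,b)\le I+C\varepsilon.\tag{4.4}$$
Also $|I-tN_Q(e)|\le\|w\|_2V_Q(e)\le(t\Lambda)^{1/2}V_Q(e)$.

For $i\geq0$, let $\Sigma_i$ be a $2^{-i}$-net of the unit sphere with at most $C2^{i(n-1)}$ points. Any two points of $Q$ can be moved by $O(\varepsilon)$ to a pair $a,b$ as above with $e\in\Sigma_m$. Hence
$$\operatorname{md}(Q)\le C\Big(\varepsilon+\varepsilon^{1-n}\max_{\Sigma_m}\Delta_Q+\varepsilon^{(1-n)/2}\max_{\Sigma_m}V_Q\Big).\tag{4.5}$$

When $n=1$, (4.4) gives $\operatorname{md}'(Q)\le C(\varepsilon+\Delta_Q(1))$, because $u_1$ does not depend on $a,b$. Then (4.1) and Chebyshev's inequality finish that case.

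**Step 3: summation for $n\ge2$.** By (4.1), the cubes with $\max_{\Sigma_m}\Delta_Q>\varepsilon^n$ have total volume at most $Cm\,\varepsilon^{1-n}\varepsilon^{-n}$.

For $V_Q$ we use chaining. Put $\Sigma_{-1}=\{0\}$, and link each $e\in\Sigma_i$ to some $e'\in\Sigma_{i-1}$ with $|e-e'|\le2^{1-i}$. Since $V_Q(0)=0$,
$$\max_{\Sigma_m}V_Q\le\sum_{i=0}^m\Big(\sum_{e\in\Sigma_i}|V_Q(e)-V_Q(e')|^2\Big)^{1/2}.$$
Minkowski's inequality and (4.2) give
$$\sum_Q\max_{\Sigma_m}V_Q^2\,|Q|\le CJ\Big(\sum_{i=0}^m2^{i(n-2)/2}\Big)^2\le Cm^3\varepsilon^{2-n}.$$
So the cubes with $\max_{\Sigma_m}V_Q^2>\varepsilon^{n+1}$ have total volume at most $Cm^3\varepsilon^{1-2n}$. By (4.5), all remaining cubes satisfy $\operatorname{md}(Q)\le C\varepsilon$. ∎

Since $\operatorname{md}$ is bounded, summing over dyadic values of $\varepsilon$ gives
$$\sum_{Q\in\mathcal D(Q_0)}\operatorname{md}(Q)^s|Q|\le C_{n,s}|Q_0|\qquad(s>2n-1),\tag{4.6}$$
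with $\operatorname{md}'$ in place of $\operatorname{md}$ when $n=1$.

## 5. Existence of tangents and the metric rate

**Lemma 5.1.** *Let $0<\varepsilon\le1/2$ and $x\in S\subset E$. Suppose $\phi:S\to(\mathbb R^n,N)$ sends $x$ to $0$ and distorts distances by at most $\varepsilon r$. Suppose also that every point of $B_E(x,r)$ is within $\varepsilon r$ of a point of $S$, and every point of $B_N(0,r)$ is within $\varepsilon r$ of a point of $\phi(S)$. Then $\xi_E(x,r;N)\le9\varepsilon$.*

*Proof.* Pair $y\in B_E(x,r)$ with $v\in B_N(0,r)$ if some $s\in S$ has $d(y,s)\le\varepsilon r$ and $N(v-\phi(s))\le3\varepsilon r$. This relation contains $(x,0)$ and has distortion at most $9\varepsilon r$.

Given $y$, choose $s$ with $d(y,s)\le\varepsilon r$. Then $N(\phi(s))\le(1+2\varepsilon)r$, so $y$ has a partner. Given $v$, choose $s$ with $N(\phi(s)-(1-2\varepsilon)v)\le\varepsilon r$. Then $d(s,x)\le r$, and $s$ is a partner of $v$. ∎

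**Proposition 5.2.** *Let $K_0$ be a piece of a compact metric space $E$. At $\mathcal H^n$-a.e. point where $K_0$ fills $E$, the conclusion of Theorem* 1(a) *holds. If $E\subset\mathbb R^d$, there is also a tangent plane at a.e. such point.*

*Proof.* Choose a parametrization $\gamma:F_0\to K_0$, $F_0\subset\mathbb R^n$, with
$$|z-w|/L\le d(\gamma(z),\gamma(w))\le|z-w|,\qquad L\geq 1.$$
Embed $E$ in $\ell^\infty$, extend $\gamma$ to a 1-Lipschitz map on $\mathbb R^n$, and put $\rho(z,w)=\|\gamma(z)-\gamma(w)\|$.

The points where $K_0$ fills $E$ are covered by the compact sets
$$K_j=\{x\in K_0:\operatorname{dist}(y,K_0)\le\tfrac12d(x,y)\text{ whenever }y\in E,\ d(x,y)<1/j\},\qquad j\geq1.$$
Fix a nonempty $K=K_j$. Put
$$F=F_0\cap\gamma^{-1}(K),\qquad\delta=\operatorname{dist}(\cdot,F),\qquad\eta(a,r)=\frac1r\sup_{B(a,4Lr)}\delta.$$
Below, $a\in F$, $x=\gamma(a)$ and $r<1/j$.

**Step 1: $E$ is close to $K$.** Let $y\in B_E(x,r)$. Apply the definition of $K_j$ at a point of $K$ nearest to $y$. This gives $z\in F_0$ with $d(y,\gamma(z))\le\frac12\operatorname{dist}(y,K)$. Then $|z-a|\le 2Lr$, and
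$$\operatorname{dist}(y,K)\le2\operatorname{dist}(\gamma(z),K)\le2\delta(z)\le2\eta(a,r)\,r.\tag{5.1}$$

**Step 2: $\eta$ is small.** At density points $a$ of $F$ we have $\eta(a,r)\to0$. Moreover, for $s>n$,
$$\int_0^1\eta(a,r)^s\,\frac{dr}r<\infty\quad\text{for a.e. }a\in F.\tag{5.2}$$
This is Marcinkiewicz's classical argument. With $t=r\eta(a,r)$, we have $\delta\ge t/2$ on a ball of radius $t/2$ inside $B(a,8Lr)$. Hence $t^s\le C\int_{B(a,8Lr)}\delta^{s-n}$, and the integral in (5.2) is at most
$$C\int_{B(a,8L)}\delta(z)^{s-n}|z-a|^{-s}\,dz.$$
This is integrable over $a\in F$, because $\int_F|z-a|^{-s}da\le C\delta(z)^{n-s}$.

**Step 3: comparison with a normed ball.** Suppose $\eta(a,r)\le\varepsilon\le1/10$, and that a seminorm $N\le|\cdot|$ satisfies $|\rho(z,w)-N(z-w)|\le\varepsilon r$ on $B(a,4Lr)$. We claim that $N$ is a norm and
$$\xi_E(x,r;N)\le18\varepsilon.\tag{5.3}$$

If $|z-a|=3Lr$, comparison with a point of $F$ within $\varepsilon r$ of $z$ gives
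$$\rho(a,z)\ge(3-2\varepsilon)r.\tag{5.4}$$
Thus $N(z-a)>r$. So $N$ is a norm and $B_N(0,r)\subset B(0,3Lr)$. By (5.1) and the definition of $\eta$, Lemma 5.1 applies with $2\varepsilon$ to
$$S=\gamma(F\cap B(a,4Lr)),\qquad\phi(\gamma(z))=z-a.$$
This proves (5.3).

For $n=1$ we also need a variant. In place of $N$, suppose $u\in\mathcal F$ satisfies $\rho(z,w)-(u(w)-u(z))\le\varepsilon r$ for $z\le w$ in $B(a,4Lr)$. Then $\phi(\gamma(z))=u(z)-u(a)$ distorts distances by at most $\varepsilon r$. By (5.4) and the intermediate value theorem, $u-u(a)$ takes every value in $[-r,r]$ on $B(a,3Lr)$. So Lemma 5.1 gives (5.3) with $N=|\cdot|$.

**Step 4: conclusions.** Let $a$ be a density point of $F$ at which (T1) holds. Then (5.3) gives $\xi_E(x,r;N_a)\to0$, so $E$ has a normed tangent at $x$.

Step 3 and the bound $\xi_E\le2$ also give
$$\xi_E(x,r)\le C\big(\eta(a,r)+\operatorname{md}(Q(a,4Lr))\big),$$
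with $\operatorname{md}'$ if $n=1$. The Dini estimate now follows from (5.2), (4.6) and (T3), applied to a sequence of exponents decreasing to $2n-1$.

Finally let $E\subset\mathbb R^d$, and extend $\gamma|_{F_0}$ instead to a Lipschitz map into $\mathbb R^d$. Let $a$ be a density point of $F$ where this map is differentiable. Then $|D\gamma(a)v|\ge|v|/L$, so $P=x+D\gamma(a)\mathbb R^n$ is an $n$-plane. By (5.1), $E\cap B(x,r)$ lies within $o(r)$ of $\gamma(F\cap B(a,4Lr))$, and hence within $o(r)$ of $P$. Since $\eta(a,r)\to0$, the set $P\cap B(x,r)$ lies within $o(r)$ of $K$. Thus $P-x$ is the tangent plane. ∎

Propositions 3.2 and 5.2 prove all of Theorem 1 except (1.1), which follows from Theorem 2.

## 6. Admissibility is sufficient

We reduce the estimate to an inequality of Hardy type along chains of cubes.

**Lemma 6.1.** *Let $\Phi$ be admissible. Let $0\le\alpha_k\le1$ for $k\ge0$, and put $\omega_k=\sum_{j\ge0}2^{-j}\alpha_{k+j}$. Then*
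$$\sum_{k\ge0}\Phi(\omega_k)2^{-kn}\le C_{n,\Phi}\sum_{k\ge0}\alpha_k^22^{-kn}.$$

*Proof.* For $n=1$ we have $\Phi(t)\le Ct^2$ on $[0,2]$. The claim follows by applying Young's convolution inequality to $2^{-k/2}\omega_k=\sum_j2^{-j/2}\,2^{-(k+j)/2}\alpha_{k+j}$.

Let $n\ge2$, and let $\mathcal E=\sum\alpha_k^22^{-kn}\le2$. Since $\Phi(0)=0$, we may assume $\mathcal E>0$. Let $m\ge0$ be the largest integer with $2^{mn}\mathcal E\le2$, so that $2^{-mn}\le C\mathcal E$. Since $\omega_k\le2$, the terms with $k\ge m$ contribute at most $C\mathcal E$.

Put $b_0=2$, $b_l=2^l\alpha_{m-l}$ for $1\le l\le m$, and $b_l=0$ for $l>m$. Put $h_l=b_0+\dots+b_l$. Then
$$\omega_{m-l}\le2^{-l}h_l\quad(1\le l\le m),\qquad\sum_{l\ge1}b_l^22^{l(n-2)}\le2.\tag{6.1}$$
So it suffices to bound $S=\sum_{l\ge1}2^{ln}\Phi(2^{-l}h_l)$ by a constant.

By Cauchy–Schwarz, $h_l\le2+\sqrt{2l}\le4\cdot2^{l/2}$. Group the indices $l\geq1$ according to the integer $i\ge-1$ for which $2^{-i-1}<2^{-l}h_l\le2^{-i}$. In group $i$ we have $2^l<2^{i+1}h_l$. This forces $l\le2i+6$, and therefore $2^l\le2^{i+1}h_{2i+6}$. Summing a geometric series in each group gives
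$$S\le C\sum_{i\ge-1}\phi_i\,h_{2i+6}^n,\qquad\phi_i:=2^{in}\Phi(2^{-i})\le C\int_{2^{-i}}^{2^{1-i}}\frac{\Phi(t)}{t^{n+1}}\,dt.$$

If $n\ge3$, then (6.1) gives $h_l\le4$, and admissibility gives $\sum\phi_i<\infty$.

If $n=2$, admissibility gives $\sum_{i\ge p}\phi_i\le C\sum_{i\ge p}(i+2)^{-2}$ for all $p\ge-1$. Since $h_l$ is nondecreasing, summation by parts and Hardy's inequality give
$$S\le C\sum_{i\ge-1}\frac{h_{2i+6}^2}{(i+2)^2}\le C\sum_{l\ge0}\Big(\frac{h_l}{l+1}\Big)^2\le C\sum_{l\geq0} b_l^2\le C.\qquad∎$$

Put $\Omega_u(Q)=\ell(Q)^{-1}\inf_A\sup_Q|u-A|$, where $A$ ranges over affine functions.

**Proposition 6.2.** *If $u:\mathbb R^n\to\mathbb R$ is 1-Lipschitz and $\Phi$ is admissible, then*
$$\sum_{Q\in\mathcal D(Q_0)}\Phi(\Omega_u(Q))|Q|\le C_{n,\Phi}|Q_0|.$$

*Proof.* With $A_Q$ as in (T2), put
$$\alpha(Q)=\frac1{\sqrt n\,\ell(Q)}\Big(\frac1{|Q|}\int_Q|u-A_Q|^2\Big)^{1/2}\le1.$$
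A *chain* is an infinite sequence $R_0\supset R_1\supset\cdots$ of dyadic cubes, each a child of the previous one. Let $H(Q)\le2\ell(Q)$ be the supremum of $\sum_j\ell(R_j)\alpha(R_j)$ over chains starting at $Q$.

Norms on affine functions are equivalent, so $\sup_{R_{j+1}}|A_{R_{j+1}}-A_{R_j}|\le C\ell(R_j)\alpha(R_j)$. Also $A_{R_j}(z)\to u(z)$ if the chain shrinks to $z$. Hence
$$\Omega_u(Q)\le CH(Q)/\ell(Q).$$

Link each cube $Q$ to one child $Q'$ maximizing $H$, so that $H(Q)=\ell(Q)\alpha(Q)+H(Q')$. These links partition $\mathcal D(Q_0)$ into chains. Along each of them,
$$H(R_k)/\ell(R_k)=\sum_{j\ge0}2^{-j}\alpha(R_{k+j}).$$
Lemma 6.1, applied to $\Phi(C\,\cdot)$, gives $\sum_k\Phi(\Omega_u(R_k))|R_k|\le C\sum_k\alpha(R_k)^2|R_k|$. Sum over the chains and use (T2). ∎

**Proof that 1 implies 2 in Theorem 2.** Fix a countable dense set of $n$-dimensional subspaces $V\subset\mathbb R^d$, and write $\pi,\pi^\perp$ for the projections onto $V,V^\perp$. If $E$ has a tangent plane at $x$, then for some such $V$ and some rational $r_0>0$,
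$$|\pi^\perp(y-x)|\le|\pi(y-x)|\quad\text{for all }y\in E\text{ with }|y-x|<r_0.\tag{6.2}$$
For fixed $V$ and $r_0$, the set of $x\in E$ satisfying (6.2) is closed. So it suffices to prove (1.1) almost everywhere on a compact set $K$ of such points with $\operatorname{diam}K\le r_0/2$.

The set $K$ is the graph of a 1-Lipschitz map over $F=\pi K$. Extend this map to a 1-Lipschitz map $u:V\to V^\perp$, and put $\delta=\operatorname{dist}(\cdot,F)$ on $V$. Let $x\in K$, $a=\pi x$ and $r<r_0/2$.

For $y\in E\cap B(x,r)$, apply (6.2) at a point of $K$ whose projection is nearest to $\pi y$. This gives $|\pi^\perp y-u(\pi y)|\le2\delta(\pi y)$. Conversely, each point $(z,u(z))$ lies within $2\delta(z)$ of $K$.

Let $Q=Q(a,r)$. Take for $P$ the graph of a componentwise best affine approximation of $u$ on $Q$, translated to pass through $x$. Then
$$\theta_E(x,r)\le C\sum_{i}\Omega_{u_i}(Q)+\frac2r\sup_{B(a,r)}\delta,$$
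where the $u_i$ are the components of $u$. Since $\delta\ge0$ and $\delta(a)=0$, for $|h|\le r$ we have
$$\delta(a+h)\le\delta(a+h)+\delta(a-h)-2\delta(a)\le4\ell(Q)\Omega_\delta(Q).$$
Thus $\theta_E(x,r)\le C\max_v\Omega_v(Q(a,r))$, where $v$ ranges over finitely many 1-Lipschitz functions. Proposition 6.2 and (T3) give (1.1) for a.e. $a\in F$. ∎

This completes the proof of Theorem 1. In Theorem 2, statement 2 implies statement 3 by Rademacher's theorem.

## 7. Counterexamples

### Admissibility is necessary

Suppose $\Phi$ is not admissible. We construct a 2-Lipschitz function whose graph violates statement 3 of Theorem 2.

Fix a small constant $c_0=c_0(n)\le1/4$, and put $c=c_0/(144\sqrt n)$. The function $\Psi(t)=\min\{1,\Phi(ct)\}$ is not admissible. Write $\|z\|=\max_i|z_i|$, and let $\mathbb E$ denote the average over the cube under discussion.

**Blocks.** Given integers $1\le p<q$, put $h=2^{-q}$ and $R=2^ph$. On $(-1,1)^n$ we define a 1-Lipschitz function $\psi\geq0$. It is a piecewise linear function of $\|z\|$, equal to $h$ at $0$ and to $0$ for $\|z\|\ge R$. Its profile is as follows.

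- If $n=1$, it is linear on $[0,R]$.
- If $n=2$, it is constant on $[0,h]$ and drops linearly by $h/p$ on each interval $[2^ih,2^{i+1}h]$, $0\le i<p$.
- If $n\ge3$, then $\psi(z)=(h-\|z\|)_+$.

In each case direct computation gives $\mathbb E|\nabla\psi|^2\le Ch^n\kappa_n(2^{-p})$.

Let $Z=\Psi(2^{-i})$ on the shell $2^{i-1}h<\|z\|<2^ih$, for $p\le i\le q$, and let $Z=0$ elsewhere. Then $0\le Z\le1$ and
$$\mathbb EZ\ge\tfrac12h^n\sum_{i=p}^q2^{in}\Psi(2^{-i}).$$

Since $\Psi$ is not admissible, for each $k\ge1$ we can choose $p,q$ so that $\mathbb EZ\ge8^k\,\mathbb E|\nabla\psi|^2$. List the $k$-th block $\lceil1/\mathbb EZ\rceil$ times. This gives a sequence of blocks $(\psi_j,Z_j)$, with parameters $h_j,R_j$, such that
$$\sum_j\mathbb EZ_j=\infty,\qquad\sum_j\mathbb E|\nabla\psi_j|^2\le\sum_k2\cdot8^{-k}<1.\tag{7.1}$$

**The function.** For a cube $Q$, write $z_Q$ for its centre and $s_Q$ for half its side. Let $\mathcal Q_1$ consist of one open cube centred at $0$ with $s_Q=1/(5\sqrt n)$.

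Given a family $\mathcal Q_j$ of disjoint open cubes, define on each $Q\in\mathcal Q_j$
$$v_j(z)=s_Q\,\psi_j\Big(\frac{z-z_Q}{s_Q}\Big),\qquad\zeta_j(z)=Z_j\Big(\frac{z-z_Q}{s_Q}\Big),$$
and let both functions vanish elsewhere. Call $z_Q$ and $z_Q\pm R_js_Qe_1$ the *test points* of $Q$.

Form $\mathcal Q_{j+1}$ by partitioning each $Q\in\mathcal Q_j$, up to a null set, into countably many open cubes $Q'$ such that:

- $v_j$ is affine and $\zeta_j$ is constant on $Q'$;
- $Q'$ contains no test point of $Q$;
- $s_{Q'}\le c_0h_js_Q$.

Under normalized Lebesgue measure on the first cube, the pairs $(\nabla v_j,\zeta_j)$ are independent, and each $\nabla v_j$ has mean zero. By (7.1), $\sum\zeta_j=\infty$ almost everywhere on that cube. By (7.1) and Kolmogorov's maximal inequality, the set $G$ of its points at which $|\nabla v_1+\dots+\nabla v_j|\le1$ for all $j$ has positive measure.

Call $Q\in\mathcal Q_j$ *active* if $|\nabla v_1+\dots+\nabla v_i|\le1$ on $Q$ for all $i<j$. Let $\tilde v_j$ equal $v_j$ on the active cubes of $\mathcal Q_j$ and $0$ elsewhere. The series $u=\sum\tilde v_j$ converges uniformly. Its partial sums are Lipschitz with gradient at most $2$ almost everywhere, so $u$ is 2-Lipschitz. Let $E$ be its graph over $\mathbb B$.

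**Divergence.** Let $z\in G$ satisfy $\sum\zeta_j(z)=\infty$, and put $x=(z,u(z))$. Suppose $z$ lies in the $i$-th shell of a cube $Q\in\mathcal Q_j$, which is necessarily active. Put
$$\eta=h_js_Q,\qquad\sigma_j=2^i\eta,\qquad I_j=[6\sqrt n\,\sigma_j,\ 12\sqrt n\,\sigma_j].$$
The intervals $I_j$ are disjoint, because $\sigma_k\le c_0\sigma_j$ for $k>j$.

Let $r\in I_j$. The test points of $Q$ lie in $B(z,r/3)\subset\mathbb B$, and the graph over this ball lies in $B(x,r)$. The second difference of $u$ at the test points is exactly $-2\eta$, since the earlier terms are affine on $Q$ and the later terms vanish at these points.

Suppose a unit vector $(\nu',\nu'')\in\mathbb R^n\times\mathbb R$ satisfies $|(\nu',\nu'')\cdot(y-x)|\le\beta r$ for all $y\in E\cap B(x,r)$. Moving a distance $r/3$ from $z$ in the direction $\nu'$ gives $|\nu'|\le3\beta+2|\nu''|$. Hence $\beta\ge1/6$ or $|\nu''|\ge1/6$. The test points give $2\eta|\nu''|\le4\beta r$. In either case $\beta\ge c2^{-i}$. Therefore
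$$\int_0^1\Phi(\beta_E(x,r))\,\frac{dr}r\ge\log2\sum_{j\ge2}\zeta_j(z)=\infty.\tag{7.2}$$
This completes the proof of Theorem 2. ∎

### Proof of Theorem 3(c)

Run the same construction with $\Phi(t)=t^n$, but use $p=1$ and $\psi=(h-\|z\|)_+$ in every dimension. Then $\mathbb E|\nabla\psi|^2=h^n$ and $\mathbb EZ\ge\frac12c^nqh^n$, so (7.1) can still be arranged. As in (7.2), it suffices to prove that $\xi_E(x,r)\ge c_0\eta/r$ for $r\in I_j$.

Suppose instead that there is a pointed correspondence with some $B_N(0,r)$ of distortion at most $c_0\eta$. The tip $y_0=(z_Q,u(z_Q))$ lies in $B(x,r/2)$. Let $w_0$ be a partner of $y_0$, and choose $w$ with $N(w)=\eta/2$. Then $w_0\pm w\in B_N(0,r)$. Their partners $y_\pm=(z_\pm,u(z_\pm))$ satisfy
$$|y_\pm-y_0|=\eta/2+O(c_0\eta),\qquad|y_+-y_-|=\eta+O(c_0\eta).$$
The parallelogram law gives
$$|y_++y_--2y_0|\le C\sqrt{c_0}\,\eta.\tag{7.3}$$

Let $A$ be the gradient on $Q$ of the sum of the earlier terms, so that $|A|\le1$. Put $T(z',t)=t-A\cdot z'$. The later terms add at most $2c_0\eta$ on $Q$. Also $\eta/(4\sqrt{5n})\le\|z_\pm-z_Q\|\le\eta$, because $u$ is 2-Lipschitz. Hence
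$$T(y_\pm-y_0)\le-\|z_\pm-z_Q\|+2c_0\eta\le-\frac{\eta}{4\sqrt{5n}}+2c_0\eta.$$
Adding the two inequalities contradicts (7.3) if $c_0$ is small enough. ∎

### Proof of Theorem 3(a)

By rearrangement, $Y$ contains a nonnegative, radially nonincreasing function $g(z)=G(|z|)$ outside $L^{n,1}$. This means that $\int_0^\delta G=\infty$ for every small $\delta>0$. Choose a smooth $G_0$ with $0\le G_0\le G$, compactly supported in $(0,\delta)$, and with $\int G_0$ as large as we like. Then
$$\psi(z)=\int_{|z|}^\infty G_0\Big/\int_0^\infty G_0$$
is a smooth bump of height $1$. Its support and the norm $\|\nabla\psi\|_Y\le\|g\|_Y/\int G_0$ can both be made arbitrarily small.

Start with $S_0=0$. Given a smooth $S_{j-1}$ and a height $h_j>0$, put
$$W_j=\{(z,t):z\in\mathbb B,\ 0\le t-S_{j-1}(z)\le h_j\}.$$
By smoothness, there is $r_j\in(0,2^{-j}]$ such that $W_j\cap B(x,r_j)$ contains a ball of radius $r_j/3$ whenever $x\in W_j$ lies over $B(0,1-1/j)$.

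Obtain $S_j$ by adding to $S_{j-1}$ finitely many disjointly supported translates of a bump $h_j\psi$. First choose their centres so densely, and then choose $\psi$ so narrow and of such small gradient norm, that the graph of $S_j$ is $r_j/j$-dense in $W_j$ and $\|\nabla(S_j-S_{j-1})\|_Y\le2^{-j}$. Choose the later heights so that $\sum_{i>j}h_i\le r_j/j$.

The limit $u=\lim S_j$ is continuous, lies in $W^{1,1}$, and has $|\nabla u|\in Y$. Let $x$ be a point of its graph $E$ over the open ball. For large $j$, the ball $B(x,2r_j)$ contains a ball of radius $r_j/3$ all of whose points are within $2r_j/j$ of $E$. So every subsequential limit of $r_j^{-1}(E-x)$ has nonempty interior in $\mathbb R^{n+1}$. Such a limit is not isometric to an $n$-dimensional normed space. ∎

### Proof of Theorem 3(b)

Let $\mathcal C=\{\sum_{k\geq1}3\epsilon_k4^{-k}:\epsilon_k\in\{0,1\}\}$. Separating the odd and even digits gives a $\frac12$-Hölder surjection $\mathcal C\to\mathcal C^2$. So there is a $\frac12$-Hölder surjection from a similar copy $S\subset\mathbb B$ of $\mathcal C^n$ onto $\mathcal C^{2n}$.

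Its Whitney extension $f$ is $\frac12$-Hölder and satisfies $|Df|\le C\operatorname{dist}(\cdot,S)^{-1/2}$ off $S$ [St, Chapter VI, §2]. Hence $f^\#\le C\operatorname{dist}(\cdot,S)^{-1/2}$. For $t\le1$, the $t$-neighbourhood of $S$ has measure at most $Ct^{n/2}$. Therefore $|\{f^\#>\lambda\}|\le C\lambda^{-n}$.

The image contains the self-similar set $\mathcal C^{2n}$, which has positive $\mathcal H^n$ measure. For each $x\in\mathcal C^{2n}$, each $k\geq1$ and each $i\le2n$, one of the points $x\pm3\cdot4^{-k}e_i$ lies in $\mathcal C^{2n}$. So the image has no tangent $n$-plane at $x$. ∎
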